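# Mean-field limit of the range-r Manna sandpile: From a determinant inequality to the logarithmic shift of the critical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Manna sandpile in which toppled grains land anywhere within a distance $r$. Wiese used its mean-field limit to construct an effective field theory, and inferred from simulations that the critical density approaches $1/2$ as $0.16/r$. We prove that it does approach $1/2$, but much faster: The shift is $3\ln r/(2\pi r^2)$, up to an error of order $\ln\ln r/r^2$. We first bound the probability of any pattern in the steady state by a determinant of the random-walk Green function. This gives the upper bound on the density. We then obtain the matching lower bound from the probability that an avalanche returns to its starting point. Finally, we carry both bounds over to the fixed-energy model on the infinite lattice.

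## I. Introduction

Mean-field theory should become exact when each site interacts with many others. How fast this happens tells us over which scales it can serve as the starting point of a field theory. For sandpiles even the convergence is not obvious: Frozen regions keep a memory of past avalanches, and the size of these avalanches is unbounded.

Wiese [1] derived the stochastic field theory of the Manna sandpile [2] by treating each coarse-graining box in mean field. To support this step he introduced the range-$r$ Manna model, which interpolates between the lattice model and its mean-field version, with critical density $1/2$. His evidence for convergence is numerical, and is summarized in two dimensions by the fit

$$n_c\approx \frac12+\frac{0.1612}{r}. \tag{1}$$

Rigorous results are much coarser. For nearest-neighbour topplings the critical density lies strictly between 0 and 1 in every dimension [3–5], and is at least $1/2$ on the line [6]. On the complete graph the stationary density tends to $1/2$ [7]. For the related activated random walk, Junge, Kaufman and Meisel found the first correction to mean field in high dimension [8]. Their upper bound involves the mean number of returns of a random walk, which is infinite in the plane. For the long-range contact process a logarithmic shift in two dimensions is known [9,10]. That model has neither a conserved density nor a frozen background. We know of no earlier proof that $n_c\to1/2$ as $r\to\infty$.

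Here we determine the asymptotics, including the amplitude. Let $N=4r(r+1)$ be the number of sites a grain can reach, and set

$$n_-=\frac12+\frac{3(\ln N-7\ln\ln N)}{\pi N}-\frac CN,\qquad n_+=\frac12+\frac{3\ln N}{\pi N}+\frac CN. \tag{2}$$

**Theorem.** *There is a constant $C$ such that, for all sufficiently large $r$:*

1. *Every translation-invariant ergodic initial state of density $n<n_-$ fixates.*
2. *The Poisson initial state of density $n>n_+$ stays active.*
3. *In the steady state of a sufficiently large square $V$ with open boundaries, the density lies within $\zeta$ of $[n_-,n_+]$, except with probability $2e^{-\zeta|V|/N^{10}}$.*

In particular,

$$\boxed{\;n_c(r)=\frac12+\frac{3}{2\pi}\,\frac{\ln r}{r^2}+O\!\left(\frac{\ln\ln r}{r^2}\right).\;} \tag{3}$$

Thus Eq. (1) is not the asymptotic law.

We start with the model and its steady state (section II); this material is known. We then derive a determinant inequality (section III). It handles the divergence of the two-dimensional Green function, and yields $n_+$. The lower bound $n_-$ requires that returns of an avalanche come one at a time, which we establish in section IV. In section V we pass to the infinite lattice. The conclusion (section VI) compares Eq. (3) with the field theory of Ref. [1]. Two random-walk estimates are given in the appendices.

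## II. The model and its steady state

### A. Basic definitions

Let $\Lambda=\{x\in\mathbb Z^2:0<|x|_\infty\le r\}$, so that $|\Lambda|=N$.

**Range-$r$ Manna model [1]:** A site $x$ holding at least two grains topples with rate 1. It sends two grains to independent, uniformly chosen sites of $x+\Lambda$.

Write $p=\mathbb 1_\Lambda/N$, $p_t$ for its $t$-fold convolution, and $Pf(x)=\sum_y p(y-x)f(y)$. Each coordinate of a step has variance $\sigma^2=(N+1)/12$. Appendix A shows that for $t\ge1$

$$p_t(x)\le\frac{C}{Nt},\qquad S(t):=\sum_{1\le s\le t}p_s(0)=\frac{6\ln t}{\pi(N+1)}+O\!\left(\frac1N\right). \tag{4}$$

The constant $C$ may change from line to line. It is independent of $r$, except in section V and appendix B. We always take $r$ large.

In a finite set $V$, grains that leave are lost. We denote by $P_V$ the restriction of $P$ to $V$, and by $G=(1-P_V)^{-1}$ the Green function. For a configuration $\eta$, the number of grains is $|\eta|$. We write $\langle Z;E\rangle$ for $\langle Z\,\mathbb 1_E\rangle$, and $\|\cdot\|$ for the total-variation distance.

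### B. Emission rules

Give each site a stack of independent instructions, each a step with law $p$. Let $A_x(m)$ be the number of grains arriving at $x$ when every site $y$ emits $m_y$ grains according to its stack.

A *rule* is a nondecreasing function $f_x(j)\le j+\text{const}$. It gives the number of grains that $x$ must have emitted after receiving $j$, initial grains included. The Manna rule is $2\lfloor j/2\rfloor$. We also use the *transparent* rule $j$, the *hold-one* rule $\max(j-1,0)$, and *prescribed* emissions, for which $f_x$ is constant.

For initial heights $h$, the *odometer* is the least $m\in\mathbb N^V$ satisfying

$$m_x\ge f_x\big(h_x+A_x(m)\big)\qquad\text{for all }x\in V. \tag{5}$$

We use the following standard properties [3,11,12]. The odometer satisfies (5) with equality, and has finite mean. It is reached by emitting grains one at a time, in any order, from sites violating (5). It increases with $h$, $f$ and $V$. At each stage of this process the unused instructions are independent of the past. Finally, by minimality, prescribing the true emissions on a subset of $V$ does not change the odometer.

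Let $m^\infty$ be the limit of the Manna odometer as $V\uparrow\mathbb Z^2$. The system *fixates* if $m^\infty$ is finite, and *stays active* otherwise. This is the usual stack formulation of the transition [3]. If $m^\infty$ is infinite at one site, it is so at all sites, and for ergodic initial states this has probability 0 or 1. We call $n_c$ the threshold for independent Poisson heights, i.e. for grains thrown at random as in Ref. [1].

### C. Addition operators

Let $a_x$ add a grain at $x$ and stabilize. It acts on probability distributions on $\{0,1\}^V$, with $a_x=1$ for $x\notin V$. Define

$$b_x=\sum_y p(y-x)a_y,\qquad c_x=\tfrac12(a_x+b_x).$$

These operators commute, and $a_x^2=b_x^2$ for $x\in V$ [11]. Hence

$$a_xc_x=b_xc_x. \tag{6}$$

With $\Pi=\prod_{x\in V}c_x$, the function $x\mapsto a_x\Pi$ is harmonic in $V$ and equals $\Pi$ outside. Thus $a_x\Pi=\Pi$, and

$$\omega=\Pi\,|\text{empty}\rangle \tag{7}$$

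is invariant under every $a_x$. This is the steady state. Eq. (7) is the exact-sampling formula of Campailla and Forien [7], which extends one of Levine and Liang [13].

## III. A determinant inequality

### A. Counting odometers

For $X\subset V$, let $G_X$ be the submatrix of $G$ indexed by $X$. We claim that for every pattern $s\in\{0,1\}^X$

$$\omega(\eta_X=s)\le 2^{-|X|}\det G_X. \tag{8}$$

For one occupied site this follows from Dhar's formula for the mean number of topplings [14].

To prove (8), draw $\xi$ from $\omega$ and fix the stacks. For each $h\in\{0,\dots,D-1\}^X$, stabilize $\xi+h$, with odometer $m^h$ and final state

$$\eta^h=\xi+h+A(m^h)-m^h.$$

Each $\eta^h$ has law $\omega$. By the law of large numbers, $A(m)=P_Vm+o(|m|)$ almost surely. Therefore $m^h=Gh+o(D)$ as $D\to\infty$, uniformly in $h$.

The restriction $m^h_X$ thus lies within $o(D)$ of the parallelepiped $G_X[0,D]^X$. Its entries are even, so it takes at most $(D/2)^{|X|}\det G_X\,[1+o(1)]$ values.

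Now $m^h_X$ determines the odometer outside $X$, and with it the arrivals in $X$. If we also know that $\eta^h_X=s$, it determines $h$. The fraction of $h$ giving the pattern $s$ is therefore at most $2^{-|X|}\det G_X+o(1)$. Its expectation is $\omega(\eta_X=s)$. Letting $D\to\infty$ proves (8).

### B. Adding a mass

In two dimensions $G(x,x)$ diverges with the system size. The determinant is better behaved. For $0<\kappa\le1/2$, expanding the logarithm gives

$$\ln\det(1+\kappa G)=|V|\ln(1+\kappa)+\sum_{t\ge1}\frac{1-(1+\kappa)^{-t}}{t}\,\mathrm{tr}\,P_V^t.$$

We have $\mathrm{tr}\,P_V^t\le|V|p_t(0)$ and $1-(1+\kappa)^{-t}\le\min(1,\kappa t)$. With (4), this yields

$$\det(1+\kappa G)\le e^{\psi(\kappa)|V|},\qquad \psi(\kappa)=\kappa\left[1+S(1/\kappa)+\frac CN\right]. \tag{9}$$

Let $G^\kappa=(1+\kappa-P_V)^{-1}$. Jacobi's identity reads $\det G_X=\det(1-P_{V\setminus X})/\det(1-P_V)$, and likewise for $G^\kappa$. The numerator increases with $\kappa$, so $\det G_X\le\det(1+\kappa G)\det G^\kappa_X$. Hadamard's inequality bounds $\det G^\kappa_X$ by the product of its diagonal entries. Hence

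$$\det G_X\le e^{\psi(\kappa)|V|}\,g_\kappa^{|X|},\qquad g_\kappa=1+\frac{C\ln(1/\kappa)}{N}. \tag{10}$$

### C. Upper bound on the density

Expanding $\prod_x(1+2\kappa\eta_x)$ and using (8), we obtain

$$\big\langle(1+2\kappa)^{|\eta|}\big\rangle_\omega\le\sum_{X\subset V}\kappa^{|X|}\det G_X=\det(1+\kappa G).$$

Choose $\kappa=1/N$. Then

$$\frac{\psi(\kappa)}{\ln(1+2\kappa)}=\frac12+\frac12S(N)+O(1/N)\le n_+.$$

Markov's inequality gives, for every $V$,

$$\omega\big(|\eta|\ge(n_++\zeta)|V|\big)\le e^{-\zeta|V|/N}. \tag{11}$$

## IV. Lower bound: Returns of an avalanche

The excess of the density over $1/2$ comes from grains that return to a site which has just been emptied. We must show that the returns counted by $S$ are not bunched into a few large avalanches. Let $V$ be a large square, and set

$$\alpha=\frac1{\ln N},\qquad \epsilon=\alpha^2,\qquad \tau=\lfloor\alpha^7N\rfloor,\qquad \theta=N^{-10},\qquad \gamma=\frac{C_0\,\tau\ln N}{N},\qquad \lambda=\frac\epsilon\gamma,$$

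where $C_0$ is a large constant. Note that $\lambda\epsilon\ge(\ln N)^2/C_0$.

### A. A tilted measure

To obtain an exponential bound, we estimate the mean density under

$$\mu(\eta)\propto e^{-\theta'|\eta|}\,\omega(\eta),\qquad 0\le\theta'\le\theta.$$

Clearly $\mu\le e^{\theta|V|}\omega$. Applying $a_x$ increases the number of grains by at most one, and preserves $\omega$. Therefore

$$a_x\mu\le e^\theta\mu,\qquad \|a_x\mu-\mu\|\le\theta. \tag{12}$$

The same holds for $b_x$ and $c_x$.

### B. A test function

Call $o\in V$ a *bulk site* if the square $Q$ of radius $r\tau$ around it is farther than $r$ from the complement of $V$. Write $e_o$ for the unit mass at $o$. With $\beta=1-1/\tau$, define

$$\Gamma(x)=\sum_{t\ge0}\beta^tP_Q^t(o,x),\qquad K=\Gamma-e_o=\beta\,\mathbb 1_QP\Gamma,\qquad \phi=P\Gamma-K.$$

These definitions give

$$(1-P)K=p(\cdot-o)-\phi,\qquad P\Gamma/\tau\le\phi\le P\Gamma. \tag{13}$$

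By (4), $K\le P\Gamma\le\gamma/\tau$ if $C_0$ is large enough. It follows that

$$\sum_xK(x)\le\tau,\qquad \sum_xK(x)^2\le\gamma,\qquad P(K^2)\le\gamma\phi. \tag{14}$$

A walk from $o$ cannot leave $Q$ in $\tau$ steps, and $\beta^t\ge1-t/\tau$. Hence

$$K(o)\ge S(\tau)-C/N. \tag{15}$$

### C. Fluctuations of the background

Set

$$Y_o(\eta)=\sum_{x\ne o}K(x)\left(\eta_x-\tfrac12\right),\qquad \delta_o=\mu(|Y_o|>\epsilon).$$

We show that $\delta_o$ is very small on average. Eqs. (8) and (10) with $\kappa=\theta$ give $\mu(\eta_X=s)\le e^{3\theta|V|}(g_\theta/2)^{|X|}$.

For real $\lambda_x$, let $s_x=1$ if $\lambda_x\ge0$, and $s_x=0$ otherwise. Then

$$e^{\lambda_x(\eta_x-1/2)}=e^{-|\lambda_x|/2}\left[1+(e^{|\lambda_x|}-1)\,\mathbb 1_{\eta_x=s_x}\right].$$

Expand the product over $x$, bound each pattern, and resum. Hoeffding's bound for a Bernoulli variable of mean $g_\theta/2$ yields

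$$\Big\langle e^{\sum_x\lambda_x(\eta_x-1/2)}\Big\rangle_\mu\le\exp\Big(3\theta|V|+\frac{g_\theta-1}2\sum_x|\lambda_x|+\frac18\sum_x\lambda_x^2\Big). \tag{16}$$

Choose $C_0$ such that also $(g_\theta-1)\tau\le\gamma$. For $\lambda_x=\pm\lambda K(x)$, the last two terms then sum to at most $\chi=\epsilon/2+\lambda\epsilon/8$.

Let $\mathcal O$ be a family of bulk sites whose squares $Q$ are disjoint. Expanding once more, Eq. (16) implies

$$\Big\langle\prod_{o\in\mathcal O}\big[1+2N^{-7}e^{-\chi}\cosh(\lambda Y_o)\big]\Big\rangle_\mu\le e^{3\theta|V|}(1+2N^{-7})^{|\mathcal O|}.$$

Since $\lambda\epsilon-\chi\ge8\ln N$, each site with $|Y_o|>\epsilon$ contributes a factor larger than $e$. By Jensen's inequality, $\sum_{o\in\mathcal O}\delta_o\le3\theta|V|+2N^{-7}|\mathcal O|$. The bulk sites split into $(2r\tau+1)^2\le CN^3$ such families. Therefore

$$\sum_o\delta_o\le CN^{-7}|V|. \tag{17}$$

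### D. A transparent site

Fix a bulk site $o$. Making one site transparent is the analogue of the strong stabilization used for activated random walks [8,15].

Draw a state from $\mu$ and stabilize it with $o$ transparent. Call the result $\xi$, and its law $\nu$; note that $\xi_o=0$. This procedure repeatedly replaces a grain at $o$ by a grain emitted from $o$, that is, $a_o$ by $b_o$. By (6), $c_o\nu=c_o\mu$. Since $a_o\nu$ is the law of $\xi+e_o$, Eq. (12) gives

$$\mu(\eta_o=1)\ge\frac12+\frac q2-\theta,\qquad q:=(b_o\nu)(\eta_o=1). \tag{18}$$

Now emit one grain from $o$ into $\xi$. We compare three avalanches, built from the same stacks. After $j$ returns, the site $o$ has emitted in total

- $1+2\lfloor j/2\rfloor$ grains in the *Manna* avalanche,
- $1+j$ grains in the *transparent* avalanche,
- one grain in the *absorbing* avalanche.

The Manna avalanche leaves $o$ occupied with probability $q$. For the transparent avalanche, denote by $\xi'$ the final state, by $J$ the number of returns, and by $N\ell$ the number of emissions from $o+\Lambda$.

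The law of $\xi'$ arises from $a_o\mu$ in the same way as $\nu$ arises from $\mu$. It is thus at most $e^\theta\nu$, and within $\theta$ of $\nu$. Moreover, $a_o\nu\le2c_o\mu\le2e^\theta\mu$. For $\Delta=Y_o(\xi')-Y_o(\xi)$ we conclude that

$$|\Delta|\le\tau,\qquad |\langle\Delta\rangle|\le\theta\tau,\qquad \mathbb P(|\Delta|>2\epsilon)\le C\delta_o. \tag{19}$$

### E. Two bounds on $q$

The first bound captures small avalanches:

$$q\ge\langle\ell;J=0\rangle. \tag{20}$$

Let $J'$ be the number of returns in the absorbing avalanche. If $J'=1$, this avalanche coincides with the Manna one, and leaves $o$ occupied. So $q\ge\mathbb P(J'=1)$.

Delete all instructions pointing to $o$, and run the avalanche with the shortened stacks. Let $\tilde J$ count the deleted instructions that precede a used one in their stack. Counting these as used gives a solution of (5) for the absorbing rule, so $J'\le\tilde J$. If $J'=0$, all the avalanches coincide, and $\tilde J=0$. Hence $\tilde J=1$ implies $J'=1$, while $\tilde J=0$ is the event $J=0$.

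Given the shortened stacks, each emission from $o+\Lambda$ is preceded by an independent geometric number of deleted instructions. If there are $j$ such emissions, the events $\tilde J=0$ and $\tilde J=1$ have probabilities $(1-1/N)^j$ and $(j/N)(1-1/N)^j$. As $j/N=\ell$ when $J=0$, Eq. (20) follows.

The second bound says that large avalanches also contribute to $q$:

$$\mathbb P(\ell\ge\alpha/3)\le\frac{Cq}{\alpha}+e^{-\alpha N/C}. \tag{21}$$

If the Manna avalanche leaves $o$ empty, its odometer also solves the transparent problem. By minimality the two avalanches then coincide, and $J$ is even. Therefore $q\ge\mathbb P(J\text{ odd})$.

In the transparent avalanche, let each grain reaching $o$ move on at once, and record a passage $z\to o\to y$ simply as a jump $z\to y$. This record determines $\ell$. Given the record, the jumps passed through $o$ independently of each other.

Call a jump *ambiguous* if $z,y\in o+\Lambda$ and $y-z\in\Lambda$. An ambiguous jump passed through $o$ with conditional probability $1/(N+1)$. If there are $B$ of them, $J$ is odd with conditional probability at least $\frac12[1-e^{-2B/(N+1)}]$.

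Each $z\in o+\Lambda$ has at least $(r+1)^2-2\ge N/4$ ambiguous targets. A jump from $o+\Lambda$ is thus ambiguous with probability at least $1/4$, given the past. By a binomial tail bound, $\ell\ge\alpha/3$ implies $B\ge\alpha N/24$, outside an event of probability $e^{-\alpha N/C}$. This proves (21).

### F. The balance of grains

List the emissions $z_s\to y_s$ of the transparent avalanche. Let $J_t$ count the returns among the first $t$, and set

$$\ell_t=\sum_{s\le t}p(z_s-o),\qquad u_t=\sum_{s\le t}\phi(z_s),\qquad M_t=\sum_{s\le t}\big[K(y_s)-PK(z_s)\big].$$

Both $M_t$ and $J_t-\ell_t$ are martingales. Symbols without an index denote final values. Conservation of grains gives $\sum_s[K(y_s)-K(z_s)]=\Delta-K(o)$. With (13), this becomes

$$\ell=K(o)+u+M-\Delta. \tag{22}$$

The increments of $M_t$ are bounded by $\gamma/\tau\le1/\lambda$. By (14), their conditional variance is at most $\gamma\phi(z_s)$. Hence $\exp(\pm\lambda M_t-\lambda^2\gamma u_t)$ are supermartingales, and with probability at least $1-2e^{-\lambda\epsilon}$

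$$|M_t|\le\epsilon(1+u_t)\qquad\text{for all }t. \tag{23}$$

Let $\mathcal B$ be the event that (23) fails or that $|\Delta|>2\epsilon$. Then $\mathbb P(\mathcal B)\le C\delta$, where $\delta=\delta_o+N^{-10}$.

Let $\mathcal L$ be the event that $\ell+u\ge\alpha$. Let $T$ be the first time at which $\ell_t+u_t\ge\alpha$, or the end of the avalanche if there is none. Increments are small, so $\ell_T+u_T\le2\alpha$.

Outside $\mathcal B$, Eq. (22) gives $\ell\ge(1-\epsilon)u-3\epsilon$. On $\mathcal L\setminus\mathcal B$ this implies $\ell\ge\alpha/3$. By (21),

$$\mathbb P(\mathcal L)\le Cq/\alpha+C\delta. \tag{24}$$

On $\mathcal L^c$ we have $\ell\ge K(o)+M_T-\Delta$. Using $\langle M_T\rangle=0$ and (19), we get

$$\langle\ell;\mathcal L^c\rangle\ge K(o)\,\mathbb P(\mathcal L^c)-\langle M_T-\Delta;\mathcal L\rangle-\theta\tau.$$

Outside $\mathcal B$, we have $|M_T-\Delta|\le4\epsilon$. The event $\mathcal B$ contributes at most $CN\sqrt\delta$, because $\langle M_T^2\rangle\le2\alpha\gamma$ and $|\Delta|\le N$. Since $K(o)\le\epsilon$,

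$$\langle\ell;\mathcal L^c\rangle\ge K(o)-5\epsilon\,\mathbb P(\mathcal L)-CN\sqrt\delta. \tag{25}$$

It remains to remove the avalanches with a return. As $\ell<\alpha$ on $\mathcal L^c$,

$$\langle\ell;\mathcal L^c,\,J\ge1\rangle\le\alpha\langle J_T\rangle=\alpha\langle\ell_T\rangle\le\alpha\langle\ell;\mathcal L^c\rangle+2\alpha^2\,\mathbb P(\mathcal L).$$

Together with (20) and (25), this gives

$$q\ge(1-\alpha)K(o)-7\alpha^2\,\mathbb P(\mathcal L)-CN\sqrt\delta.$$

Insert (24), and use (15) and $\alpha K(o)\le C/N$. The result is

$$q\ge S(\tau)-C/N-CN\sqrt\delta. \tag{26}$$

We now sum (18) over bulk sites. By (17) and the Cauchy–Schwarz inequality, the last term in (26) contributes at most $CN^{-5/2}|V|$. In a sufficiently large square, all but a fraction $1/N$ of the sites are in the bulk. Therefore

$$\frac{\langle|\eta|\rangle_\mu}{|V|}\ge\frac12+\frac12S(\tau)-\frac CN\ge n_-.$$

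Integrating over $\theta'\in[0,\theta]$ gives $\langle e^{-\theta|\eta|}\rangle_\omega\le e^{-\theta n_-|V|}$, and hence

$$\omega\big(|\eta|\le(n_--\zeta)|V|\big)\le e^{-\theta\zeta|V|}. \tag{27}$$

Eqs. (11) and (27) prove part 3 of the theorem.

## V. From boxes to the infinite lattice

From here on $r$ is fixed, and constants may depend on it.

### A. Stirred boxes

Take a square $W$ of side at least $R^2$, with $R$ large. Fill it with a regular grid of $R\times R$ boxes $B_i$, separated by gaps of width $2r$. The remaining sites form the *wall* $\partial$, with $|\partial|\le C|W|/R$. Let $z_i$ be a wall site adjacent to the middle of one side of $B_i$. No grain can jump between two boxes, or from $z_i$ into a box other than $B_i$.

Set $H=2R^{10}$, and call $B_i$ *stirred* if $z_i$ emits at least $H$ grains during the stabilization of $W$. Appendix B shows that, for an isolated box with any initial law $\mu_0$,

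$$\|b_{z_i}^H\mu_0-\omega\|\le e^{-R^2}. \tag{28}$$

We cannot apply this directly, since the influx into a box depends on what happens inside it. In one dimension, Johnson, Junge and Meisel treat this dependence by a union bound over the influx [16]. We follow that idea, but need a cost per site that is uniform in the size of $W$.

We claim that for any initial heights, any set $I$ of boxes, and any events $E_i$,

$$\mathbb P\big(B_i\text{ is stirred and }\eta_{B_i}\in E_i\text{ for all }i\in I\big)\le e^{C|W|\ln R/R}\prod_{i\in I}\big[\omega(E_i)+e^{-R^2}\big]. \tag{29}$$

For each fixed $k\in\mathbb N^\partial$, consider two stages:

1. The wall emits the prescribed numbers $k$, and the boxes follow the hold-one rule. Call the resulting wall heights $F(k)$; they may be negative.
2. Each $z_i$ with $i\in I$ emits $H$ more grains, and the boxes follow the Manna rule.

If all boxes in $I$ are stirred, one choice of $k$ reproduces the true final state. It is the true wall odometer, less $H$ at each of these $z_i$. In stage 2 every wall height changes by at most $CH$, and for this $k$ it ends in $\{0,1\}$. So $F(k)$ belongs to a fixed set of at most $(CH)^{|\partial|}$ vectors.

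For fixed $k$, the boxes evolve independently in stage 2, and (28) applies to each of them. To prove (29), it thus suffices to show that for each vector $v$

$$\sum_k\mathbb P\big(F(k)=v\big)\le\det G_\partial, \tag{30}$$

where $G$ is the Green function of $W$. Indeed, Eq. (10) with $\kappa=1/R$ bounds this determinant by $e^{C|W|\ln R/R}$.

To obtain (30), let each wall site $z$ emit whenever its height exceeds $v_z$. This yields the least $k^*$ with $F(k^*)\le v$, and leaves the unused instructions independent of the past. The total $\sum_zF_z(k)$ is nonincreasing in $k$. If $F(k)=v$, it follows that $k=k^*+j$ with $j\ge0$, and that $F(k^*)=v$.

The $j_z$ additional grains from each $z$ perform random walks. They must all come back to the wall, with exactly $j_z$ of them arriving at $z$. Let $\tilde P_{zz'}$ be the probability that a walk from $z$ next visits the wall at $z'$, before leaving $W$. The event in question has probability at most the coefficient of $\prod_zt_z^{j_z}$ in

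$$\prod_z\Big(\sum_{z'}\tilde P_{zz'}t_{z'}\Big)^{j_z}.$$

By MacMahon's master theorem [17], these coefficients sum over $j$ to $1/\det(1-\tilde P)$. Since $(1-\tilde P)^{-1}=G_\partial$, Eq. (30) follows.

Now let $E_i$ be the event that the density of $B_i$ is farther than $R^{-1/4}$ from $[n_-,n_+]$. By (11) and (27), each bracket in (29) is at most $3e^{-\theta R^{7/4}}$. Summing over the at most $2^{|W|/R^2}$ sets $I$, we obtain for large $R$:

**Property (S):** *For any initial heights, with probability at least $1-e^{-|W|/R}$, at most $R^{-1/4}|W|/R^2$ stirred boxes have a final density farther than $R^{-1/4}$ from $[n_-,n_+]$.*

### B. Fixation below $n_-$

Suppose that a translation-invariant ergodic state of density $n$ stays active. Fix $R$, and let $W$ grow. By monotonicity and translation invariance, the expected fraction of stirred boxes tends to one. By (S), the expected final density is then at least $n_--CR^{-1/4}$ in the limit.

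Stabilization creates no grains, so this density is at most $n$. Letting $R\to\infty$ gives $n\ge n_-$, which is part 1 of the theorem.

### C. Activity above $n_+$

We show that a large seed can stir the whole plane. Nucleation of this kind is known for activated random walks on the line [18].

By monotonicity we may assume $n_+<n<1$. Truncate the Poisson heights at a level for which their mean $n'$ still exceeds $n_+$. Let $W_j=\{|x|_\infty<L\}$, with $L=2^j$. Add two grains to every site of $W_{j_0}$, and call the resulting bounded heights $h$.

For $j\ge j_0$, stabilize $W_j$, with odometer $m^j$ and final state $\eta^j$. Define the potential $v=G(h-\eta^j)$. Then $m^j-v=G[A(m^j)-Pm^j]$, which at each site is the final value of a martingale. Its variance at $x$ is at most

$$\max_z\langle m^j_z\rangle\sum_z\big[P(G_x^2)-(PG_x)^2\big](z)\le CL^2\cdot2G(x,x)\le CL^2\ln L.$$

Here $G_x=G(x,\cdot)$, and we used $1-P^2\le2(1-P)$.

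Take $R=\lfloor L^{1/10}\rfloor$, so that $H\le2L$. Call scale $j$ *good* if

- (a) the conclusion of (S) holds;
- (b) the averages of $|m^j-v|$ over $W_j$, and over the sites $z_i$, are at most $L^{3/2}$;
- (c) in each box, the truncated Poisson heights have an average within $R^{-1/2}$ of $n'$.

By (S) and the inequalities of Markov and Hoeffding, the failure probabilities are summable in $j$, uniformly in $j_0$. For large $j_0$, all scales $j\ge j_0$ are good with probability at least $1/2$.

Consider any sequence of good realizations with $j\to\infty$, and rescale space by $L$. Along a subsequence, $h$ and $\eta^j$ converge weakly to bounded functions $\bar h\ge n'$ and $0\le\rho\le1$ on $(-1,1)^2$. By the standard convergence of the random-walk Green function [19], $v/L^2$ converges uniformly to the solution of

$$-\frac{\sigma^2}2\nabla^2U=\bar h-\rho,\qquad U=0\text{ on the boundary}. \tag{31}$$

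Condition (b) implies $U\ge0$. Where $U>0$, it also implies that all but a vanishing fraction of the boxes are stirred. There, (a) gives $\rho\le n_+$.

The source in (31) is bounded, so $U$ has locally square-integrable second derivatives. Consequently $\nabla^2U=0$ almost everywhere on $\{U=0\}$; see Ref. [20], Lemma 7.7. Thus $U$ is superharmonic.

The strong maximum principle leaves two cases. Either $U\equiv0$, or $U>0$ everywhere. In the second case $U\ge(n'-n_+)U_1$, where $U_1$ solves (31) with source 1. If $j=j_0$ along the sequence, then $\bar h-\rho\ge1$, and we are in the second case.

Set $w_j=L^{-4}\sum_xm^j_x$ and $w_*=\frac12(n'-n_+)\int U_1$. By (b), $w_j\to\int U$ along our subsequence. It follows that, for large $j_0$, good scales obey

$$w_{j_0}>w_*,\qquad w_j\notin[w_*/16,\,w_*].$$

Since the odometer increases with the volume, $w_{j+1}\ge w_j/16$. If all scales are good, induction gives $w_j>w_*$ for every $j\ge j_0$. As $|v|\le CL^2$, condition (b) then shows that a fixed positive fraction of the sites of $W_j$ have $m^\infty\ge L^2/C$, for all large $j$. Removing the truncation only increases $m^\infty$.

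If the Poisson state fixated, the ergodic theorem would force this fraction to vanish almost surely. The same would hold with the seed, since adding finitely many grains gives a law absolutely continuous with respect to the Poisson law. This contradiction proves part 2 of the theorem. Inserting $N=4r(r+1)$ into (2) gives Eq. (3).

## VI. Conclusion

We have proven that the critical density of the two-dimensional range-$r$ Manna model tends to its mean-field value, and have found the leading correction. The same asymptotics holds for the density selected by the driven pile. The proof is uniform in the system size, and makes no assumption about critical exponents.

It is instructive to compare with the field theory of Ref. [1]; this comparison is heuristic and not part of the proof. That theory describes an interface whose force correlator $\frac12e^{-2|u|}$ has a cusp of slope 1. For range $r$, the elasticity is $\sigma^2k^2$. The one-loop shift of the depinning force [21] is then

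$$\int\frac{d^2k}{(2\pi)^2}\,\frac1{\sigma^2k^2}.$$

Cutting off this integral at the range $r$ and at the Larkin length, which is of order $r^2$, gives $3\ln r/(2\pi r^2)$. The theorem thus confirms the amplitude implied by the field theory, while it excludes the fit (1) at large $r$.

Our constants are not optimized, and the theorem makes no statement about the moderate ranges simulated in Ref. [1]. The double logarithm enters only the lower bound. We expect that it can be removed, but have not shown this.

## Appendix A: Return probabilities

The Fourier transform of $p$ is

$$\hat p(k)=\frac{(N+1)\,d(k_1)\,d(k_2)-1}{N},\qquad d(s)=\frac{\sin[(2r+1)s/2]}{(2r+1)\sin(s/2)}.$$

Fix a small constant $k_0$. For $\sigma|k|\le k_0$, Taylor expansion gives $\hat p=\exp[-\sigma^2k^2/2+O(\sigma^4k^4)]$. This region contributes

$$\frac1{2\pi\sigma^2t}\,[1+O(1/t)]$$

to $p_t(0)=\int\hat p^{\,t}\,d^2k/(2\pi)^2$.

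On the rest of $[-\pi,\pi]^2$, the explicit formula gives $|\hat p|\le1-1/C$, uniformly for large $r$. By Parseval's identity, $\int\hat p^{\,2}\,d^2k/(2\pi)^2=1/N$. For $t\ge2$ this region therefore contributes at most $(1-1/C)^{t-2}/N$. Summing over $t$ yields the second part of (4). The same estimates applied to $\int|\hat p|^t$ yield the first part, which for $t=1$ is immediate.

## Appendix B: Proof of Eq. (28)

We fill the box and then randomize the parities of the emission numbers. This strategy is used on an interval in Ref. [22].

A walk started at $z_i$ hits any given site of $B_i$, without stepping outside $B_i$, with probability at least $R^{-6}/C$. To see this, add the zero step to $\Lambda$. This does not change hitting probabilities inside the box, and makes the two coordinates independent. By the gambler's-ruin estimate and the local central limit theorem [19], each coordinate reaches its target at time $R^2$, while staying in the interval, with probability at least $R^{-3}/C$.

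Release the first $R^{10}$ grains under the hold-one rule. As long as there is an empty site, each grain fills one with probability at least $R^{-6}/C$. The box is therefore full, except with probability $e^{-R^4/C}$.

The other $R^{10}$ grains then perform independent random walks until they leave. Fix a nonempty $X\subset B_i$ and a site $x\in X$. Choose $y,y'\in B_i$ such that $x,y,y'$ are within range of each other. The three loops

$$x\to y\to x,\qquad x\to y'\to x,\qquad x\to y\to y'\to x$$

together make an odd number of emissions from $X$. Hence one of them does so alone.

Inserting this loop at the first visit to $x$ is an injective map on paths. It reverses the parity of the number of emissions from $X$, and multiplies the probability by at least $N^{-3}$. For a single walk, both parities therefore have probability at least $R^{-6}/C$.

After $R^{10}$ walks, every nontrivial Fourier coefficient of the law of $(m_x\bmod2)_{x\in B_i}$ is at most $e^{-R^4/C}$ in modulus. This law is thus within $2^{R^2}e^{-R^4/C}$ of uniform.

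Finally, switch to the Manna rule. A site with even $m_x$ keeps its grain for the moment, and acts as $a_x$. A site with odd $m_x$ must emit it, and acts as $b_x$. Uniform parities give $\prod_xc_x|\text{empty}\rangle=\omega$, by (7). For large $R$ the two errors sum to less than $e^{-R^2}$, which proves (28).
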